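\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Supersingular Jacobians of genus four in characteristic two]
{The dimension of the locus of supersingular Jacobians\\ of genus four in characteristic two}
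\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dragutinovi\'c's theorem that, in characteristic two, the supersingular locus $\cS_4$ meets the Torelli locus $\cJ_4$ in pure dimension three. If a component of $\cS_4$ consisted of Jacobians, then for its general member the kernel of Frobenius would be a point on the quadric containing the canonical curve. In characteristic two, the curve would be singular at that point. The proof uses neither the irreducibility of $\cS_4$, nor Ekedahl-Oort strata, nor computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Over $k$, write $\cA_g$ for the moduli space of principally polarized abelian varieties of dimension $g$, and $\cM_g\subset\cM_g^{ct}$ for those of smooth curves and of stable curves of compact type of genus $g$. The image of the Torelli morphism
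$$j:\cM_g^{ct}\to\cA_g,\qquad C\mapsto \cJ_C,$$
is the \textit{Torelli locus} $\cJ_g$. For $g=4$, it is a divisor in the smooth ten-dimensional stack $\cA_4$.

An abelian variety $A$ has \textit{$p$-rank zero} if $A[p](k)=0$, and its \textit{$a$-number} is
$$a(A)=\dim_k\Hom(\alpha_p,A).$$
It is \textit{supersingular} if it is isogenous to a product of elliptic curves of $p$-rank zero. These terms apply to a curve through its Jacobian. The supersingular points form a closed subset $\cS_g\subset\cA_g$, and by Li and Oort \cite{lioort}, all components of $\cS_4$ have dimension four. One therefore expects $\cS_4\cap\cJ_4$ to have dimension three; see \cite{pries}, Section 6.3. The difficulty is to rule out that a whole component of $\cS_4$ consists of Jacobians.

Harashita \cite{harashita} obtained the expected dimension for the components of $\cS_4\cap\cJ_4$ that contain a smooth non-hyperelliptic superspecial curve, but no such curve exists for $p=2$. Dragutinovi\'c showed in \cite{drag}, Theorem 3.6, that for $p=2$,
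$$\cS_4\cap\cJ_4\ \text{ is pure of dimension three.}$$
He gave three proofs, all of which rest on the irreducibility of $\cS_4$ in characteristic two. The first compares computer counts of curves and of abelian fourfolds over $\mathbb{F}_2$. The second (\cite{drag}, Remark 5.9) excludes smooth curves of Ekedahl-Oort type $[4,3]$ by a case analysis. The third and shortest (\cite{drag}, Remark 6.5) needs three inputs besides irreducibility: that the stratum of type $[4,3,1]$ is non-empty and supersingular, that its $\mathrm{BT}_1$ group scheme is indecomposable, and a bound on the genus of curves with a Cartier operator of rank one.

We reprove this result in Theorem \ref{thm:main} by looking at a single tangent vector. At a general point $A$ of any component of $\cS_4$, the kernel of Frobenius on $H^1(A,\cO_A)$ is a line $kv$, and we show in Proposition \ref{prop:family} that $v\otimes v$ is tangent to $\cS_4$. If the component lay in $\cJ_4$, the quadric containing the canonical curve would thus vanish at $v$. By Proposition \ref{prop:quadric}, this is impossible for $p=2$. The only result on $\cS_4$ that we quote is the theorem of Li and Oort on its dimension and generic $a$-number; the rest is classical theory of curves and abelian varieties. The same proof covers the other Newton strata of $2$-rank zero; see Corollary \ref{cor:newton}.

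Several ingredients have appeared before. The family in Proposition \ref{prop:family} is that of Moret-Bailly \cite{mb} for $g=2$. In higher dimension it is the last step of the flags of \cite{lioort}, and it is constructed for all $p$-ranks at most $g-2$ in \cite{bpz}, Theorem 6.4. Closest to our method is the work of Pieper \cite{pieper}, who compares Kodaira-Spencer classes of supersingular families with the canonical conic of a hyperelliptic curve of genus three. Lemma \ref{lem:smooth} and formula \eqref{eq:cartier} go back to St\"ohr and Voloch \cite{sv}, and both are used in \cite{drag}, Sections 4 and 5, where the formula serves to find singular points on would-be curves of type $[4,3]$. We include proofs of all three. What we add is Proposition \ref{prop:quadric} and the deduction of the theorem from it.

\section{Deformations inside an isogeny class}

In this section $p$ is arbitrary. We fix notation and then construct the tangent vector.

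Let $(A,\lambda)$ be a principally polarized abelian variety of dimension $g$. We use $\lambda$ to identify $A$ with $A^\vee$, and hence $\Lie A$ with $H^1(A,\cO_A)$. The Frobenius operator $\Phi$ on $H^1(A,\cO_A)$ is then the $p$-th power map of $\Lie A$; see \cite{mumford}, Section 15. So the subgroups $\alpha_p\subset A$ correspond to the lines in $\ker\Phi$, we have $a(A)=\dim\ker\Phi$, and $\Phi$ is nilpotent if $A$ has $p$-rank zero. The tangent space of $\cA_g$ at $A$ consists of the tensors in
$$H^1(A,T_A)=\Lie A\otimes H^1(A,\cO_A)=\Lie A\otimes\Lie A$$
that are invariant under exchanging the factors. This includes $p=2$; see \cite{landesman}, Section 2.1.

\begin{prop}\label{prop:family}
Suppose that $g\geq2$, that $A$ has $p$-rank zero, and that $\ker\Phi$ is a line $kv$. Then there is a principally polarized abelian scheme $\cX\to\Aff^1$ with fibre $(A,\lambda)$ at $0$, whose closed fibres are all isogenous to $A$, and whose tangent vector at $0$ is a non-zero multiple of $v\otimes v$.
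\end{prop}

\begin{proof}
Let $\pi:A\to B$ be the quotient by the subgroup $\alpha_p$ with Lie algebra $kv$, and let $\rho:Y=B^\vee\to A$ be the dual isogeny, whose kernel is again $\alpha_p$. Then $\mu=\pi\rho:Y\to Y^\vee$ is the polarization $\rho^*\lambda$, and $K=\ker\mu$ is a self-dual group scheme of order $p^2$.

We first show that $K\cong\alpha_p\times\alpha_p$. The differential $\dd\rho$ is the map $\pi^*:H^1(B,\cO_B)\to H^1(A,\cO_A)$. The Frobenius morphism of $A$ factors through $\pi$, so $\im\Phi\subseteq\im\dd\rho$. Since $\Phi$ is nilpotent and non-zero, its image meets its kernel non-trivially, so $v\in\im\Phi$. Thus $\ker\dd\pi=kv$ lies in $\im\dd\rho$, and $\Lie K=\ker(\dd\pi\circ\dd\rho)$ has dimension two. Having order $p^2$, the group $K$ is therefore killed by Frobenius, and by self-duality also by Verschiebung. Hence $K\cong\alpha_p\times\alpha_p$. We choose the isomorphism so that $\ker\rho=\alpha_p\times0$.

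Let $t$ be the coordinate on $\Aff^1$, and put
$$H=\{(z,tz):z\in\alpha_p\}\subset K\times\Aff^1,\qquad \cX=(Y\times\Aff^1)/H.$$
A subgroup of prime order of $K$ is isotropic for the commutator pairing of $\mu$, by \cite{mumford}, Section 23, Lemma 1. As $H$ is flat over a reduced base, $H$ is isotropic too. So $\mu$ descends to a polarization of $\cX$ (see \cite{mumford}, Section 23, and \cite{mb}), which is principal because $\deg\mu=p^2$. The fibre at $0$ is $(A,\lambda)$, and all closed fibres are isogenous to $Y$, hence to $A$.

Let $\xi\in H^1(A,T_A)$ be the tangent vector at $0$. As a map $H^0(A,\Omega^1_A)\to H^1(A,\cO_A)$, it is the connecting homomorphism of
$$0\to\cO_A\,\dd t\to\Omega^1_{\cX/k}|_A\to\Omega^1_A\to0,$$
so it kills every form that extends to $\cX$. Since $\mu$ kills $H$, it induces a morphism $\cX\to B$ extending $\pi$. Hence $\xi$ kills $\pi^*H^0(B,\Omega_B^1)$, which is the hyperplane of forms vanishing on $v$. This gives $\xi=v\otimes w$ for some $w$, and $w\in kv$ by symmetry.

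Finally, suppose that $\xi=0$. Over $R=k[t]/(t^2)$, the deformation $\cX_R$ is then isomorphic to $A_R$, and the quotient map becomes a homomorphism $Y_R\to A_R$ lifting $\rho$. By rigidity of homomorphisms it equals $\rho_R$. Its kernel $H_R$ would thus be $(\alpha_p\times0)_R$, which is false as $t\neq0$ in $R$.
\end{proof}

\section{Curves of genus four in characteristic two}

Now let $p=2$, and let $C$ be a smooth curve of genus four over $k$. Our aim here is to locate the kernel of $\Phi$ relative to the canonical model of $C$.

For a separating function $x$ on $C$, the \textit{Cartier operator} is given by
$$\Car\big((u^2+w^2x)\,\dd x\big)=w\,\dd x,\qquad u,w\in k(C).$$
The spaces $H^1(\cJ_C,\cO)=H^1(C,\cO_C)$ and $H^0(C,\Omega^1_C)$ are dual, and $\langle\Phi v,\omega\rangle=\langle v,\Car\omega\rangle^2$; see \cite{serre}. Thus, with $\Car$ acting on regular differentials, $\ker\Phi$ is the annihilator of $\im\Car$, and $a(C)=\dim\ker\Car$.

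If $C$ is not hyperelliptic, it is canonically embedded in the space $\PP^3$ of lines in $H^1(C,\cO_C)$. It is the intersection of a cubic with a unique quadric, which is either non-singular or a cone; see \cite{hartshorne}, Examples IV.5.2.2 and IV.5.5.2. We write $Q\in\Sym^2H^0(C,\Omega^1_C)$ for an equation of this quadric.

\begin{lem}\label{lem:smooth}
If $C$ has $2$-rank zero and $a(C)=1$, then $C$ is not hyperelliptic and its quadric is non-singular.
\end{lem}

\begin{proof}
Otherwise, there is a divisor $D$ with $2D$ canonical and $h^0(D)\geq2$: take three times a ramification point if $C$ is hyperelliptic, and the divisor cut out by a line of the ruling if $C$ lies on a cone. The derivative of a Laurent series in characteristic two has only even exponents, so $\mathrm{div}(\dd x)=2D_0$ for some divisor $D_0$. Since $\cJ_C[2](k)=0$, we get $D_0\sim D$. Choose linearly independent $u_1,u_2\in H^0(C,\cO_C(D_0))$. Then $u_1^2\,\dd x$ and $u_2^2\,\dd x$ are regular, linearly independent, and killed by $\Car$. This contradicts $a(C)=1$.
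\end{proof}

The next observation is the heart of the proof.

\begin{prop}\label{prop:quadric}
Suppose that $C$ is not hyperelliptic and that its quadric is non-singular. Then $Q(v)\neq0$ for every non-zero $v\in\ker\Phi$.
\end{prop}

\begin{proof}
Suppose that $Q(v)=0$. Identify the quadric with $\PP^1\times\PP^1$, and choose affine coordinates $x,y$ on the factors in which the point $[v]$ is the origin. Then $C$ has an equation $f(x,y)=0$ of bidegree $(3,3)$, and $x$ is separating because it has degree three. With $f_y=\partial f/\partial y$ and $\omega=\dd x/f_y$, the regular differentials are the $h\omega$ with $h\in\langle1,x,y,xy\rangle$. Up to a scalar, $v$ is the functional $h\omega\mapsto h(0,0)$.

Sorting the monomials of $f$ by the parity of their exponents, we write
$$f=f_0^2+xf_1^2+yf_2^2+xyf_3^2,\qquad f_i\in\langle1,x,y,xy\rangle.$$
On $C$, we have $f_y=f_2^2+xf_3^2$ and $yf_y=f_0^2+xf_1^2$. As $\Car(h\omega)=\Car(hf_y\,\dd x)/f_y$, the definition of $\Car$ gives
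\begin{equation}\label{eq:cartier}
\Car(\omega)=f_3\,\omega,\qquad\Car(x\omega)=f_2\,\omega,\qquad\Car(y\omega)=f_1\,\omega,\qquad\Car(xy\omega)=f_0\,\omega.
\end{equation}
Since $v$ annihilates $\im\Car$, all four $f_i$ vanish at the origin. Then $f\in(x,y)^2$, so the origin is a singular point of $C$, a contradiction.
\end{proof}

\begin{exmp}
The supersingular curve of \cite{drag}, Example 3.1, has $Q=XY+ZT$. In the chart $(X:Y:Z:T)=(x:y:xy:1)$, its equation is
$$(x+y)^2+x+y(xy)^2+xy(x+y)^2=0.$$
By \eqref{eq:cartier}, the kernel of $\Phi$ is cut out by $T=Z=X+Y=0$. It is spanned by $v=(1,1,0,0)$, and indeed $Q(v)=1$.
\end{exmp}

\section{Supersingular Jacobians}

In this section, we combine Propositions \ref{prop:family} and \ref{prop:quadric}. We first state the two results on moduli spaces that we need. Both hold in every characteristic.

\begin{prop}\label{prop:lioort}
Every irreducible component of $\cS_g$ has dimension $\lfloor g^2/4\rfloor$, and the $a$-number equals one on a dense open subset of it.
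\end{prop}

\begin{proof}
See \cite{lioort}, Theorem 4.9.
\end{proof}

\begin{prop}\label{prop:torelli}
At a smooth non-hyperelliptic curve $C$, the differential $\dd j$ is injective, and it is dual to the multiplication map $\Sym^2H^0(C,\Omega^1_C)\to H^0(C,(\Omega^1_C)^{\otimes2})$.
\end{prop}

\begin{proof}
See \cite{os}, Theorems 2.6 and 2.7, or \cite{landesman}, Section 2.1.
\end{proof}

In genus four, $Q$ lies in the kernel of the multiplication map, and its pairing with $v\otimes v$ is $Q(v)$. Therefore
\begin{equation}\label{eq:tangent}
v\otimes v\in\im\dd j\ \Longrightarrow\ Q(v)=0.
\end{equation}

\begin{thm}\label{thm:main}
Let $p=2$. Then $\cS_4\cap\cJ_4$ is non-empty, and each of its irreducible components has dimension three.
\end{thm}

\begin{proof}
We add a level-$3$ structure without changing the notation. This does not affect dimensions or tangent spaces, and it makes $\cM_4$ and $\cA_4$ smooth varieties. We give $\cS_4$ the reduced structure.

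The intersection contains the Jacobian of a chain of four supersingular elliptic curves. Since $\cS_4$ is pure of dimension four and $\cJ_4$ is locally given by one equation, it suffices to show that no component $W$ of $\cS_4$ lies in $\cJ_4$.

Suppose that $W\subseteq\cJ_4$. By Proposition \ref{prop:lioort}, there is a non-empty subset $U\subseteq W$, open in $\cS_4$, on which the $a$-number is one. Each $A\in U(k)$ is a product of Jacobians of smooth curves of positive genus. Every factor has $2$-rank zero and so contributes at least one to $a(A)$. Hence $A=\cJ_C$ for a smooth curve $C$ of genus four. By Lemma \ref{lem:smooth}, any such $C$ is non-hyperelliptic and its quadric is non-singular.

The morphism $\cM_4\times_{\cA_4}U\to U$ is thus surjective, and it is unramified by Proposition \ref{prop:torelli}. As $U$ is integral, generic flatness lets us shrink $U$ so that this morphism is \'etale. For $A=\cJ_C$ in $U(k)$, every tangent vector to $U$ then lifts to $\cM_4$, that is,
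$$T_A\cS_4=T_AU\subseteq\im\dd j.$$

Let $v$ span the kernel of $\Phi$ on $H^1(A,\cO_A)$. The level structure of $A$ extends to the family of Proposition \ref{prop:family}, because the isogenies defining it have degree two. Its fibres are supersingular and its base is reduced, so it defines a morphism $\Aff^1\to\cS_4$. It follows that $v\otimes v\in T_A\cS_4$. Now \eqref{eq:tangent} gives $Q(v)=0$, contradicting Proposition \ref{prop:quadric}.
\end{proof}

Let $\cN_{\leq1/3}$ and $\cN_{\leq1/4}$ be the closed Newton strata of $\cA_4$ with generic slopes $\frac13,\frac12,\frac23$ and $\frac14,\frac34$, respectively. The argument applies to them unchanged; compare \cite{drag}, Corollary 3.8.

\begin{cor}\label{cor:newton}
Let $p=2$. Then $\cN_{\leq1/3}\cap\cJ_4$ and $\cN_{\leq1/4}\cap\cJ_4$ are pure of dimensions four and five, respectively.
\end{cor}

\begin{proof}
Both strata contain $\cS_4$ and are unions of isogeny classes of $2$-rank zero. By \cite{oort}, Theorem 4.1, they are pure of dimensions five and six, and each of their components has generic $a$-number one. These are the only properties of $\cS_4$ used in the proof of Theorem \ref{thm:main}.
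\end{proof}

\end{document}
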